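\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\HH}{{\mathsf H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Rees algebras of Koszul cycles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_i$ be the image of the $i^{th}$ differential in the Koszul complex
on $d$ variables. Herzog, Tang and Zarzuela conjectured that the Rees
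algebra of $C_i$ is Cohen-Macaulay, and Weyman proved this in
characteristic zero. We decide the question in all remaining cases. In
characteristic $p>0$, the Rees algebra is Cohen-Macaulay exactly when
\[
i\le 2p-2,\qquad i\ge d-2,\qquad\mbox{or}\qquad
(p,i,d)\in\{(2,4,7),\,(2,5,8),\,(3,7,10)\}.
\]
We also show that their conjectured description of the torsion in the
symmetric algebra holds for $i\le 2p-3$, and that this bound is sharp for
every $p$. The obstructions are Frobenius pullbacks of higher Koszul
cycles, which appear in the homology of a divided power algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be an algebraically closed field, let $V$ be a vector space with
basis $x_1,\ldots,x_d$, and let $S=\Sym(V)$, with homogeneous maximal
ideal $\mm$. For $1\le i\le d$ we write $C_i$ for the image of the Koszul
differential $\bigwedge^iV\otimes S\to\bigwedge^{i-1}V\otimes S$, graded
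so that its generators have degree zero. The symmetric algebra
$\Sym(C_i)$ is the quotient of $S[y_I \mid |I|=i]$ by the quadrics
\[
z_J=\sum_{l=1}^{i+1}(-1)^{l+1}x_{a_l}\,y_{J\setminus a_l},
\qquad J=\{a_1<\cdots<a_{i+1}\}\subseteq\{1,\ldots,d\}.
\]

\begin{defn}
The Rees algebra $R(C_i)$ is the quotient of $\Sym(C_i)$ by its
$S$-torsion.
\end{defn}

\begin{exm}\label{exm:petersen}
Take $i=2$ and $d=5$. The Pl\"ucker quadric
$g=y_{12}y_{34}-y_{13}y_{24}+y_{14}y_{23}$ is torsion, because
\[
x_1g=y_{12}z_{134}-y_{13}z_{124}+y_{14}z_{123}.
\]
Does $x_5$ also annihilate $g$? The fifteen monomials $x_ay_{bc}y_{ef}$
with five distinct indices are the edges of the Petersen graph, whose
vertices are the pairs $bc$. The ten relations $y_{ef}z_{abc}$ among these
monomials are signed sums of the three edges at a vertex. In
characteristic two, a sum of such relations contains an even number of the
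edges of any cycle. The cycle $12,\,34,\,15,\,23,\,45$ contains just one
term of $x_5g$. So in characteristic two, $x_5g\ne0$ in $\Sym(C_2)$.
\end{exm}

For $i=d-2$ the algebras $R(C_i)$ go back to Huneke and Ulrich \cite{hu},
and Kustin \cite{ku} found their free resolutions. Herzog, Tang and
Zarzuela \cite{htz} studied the cases $i=2$ and $i=d-2$ by means of
Gr\"obner and sagbi bases, and made a conjecture for arbitrary $i$. We
follow the formulation in \cite[\S 4.1]{ss}.

\begin{conj}[Herzog--Tang--Zarzuela]\label{conj:htz}
For every $i$,
\begin{enumerate}
\item $R(C_i)$ is Cohen-Macaulay;
\item the $S$-torsion of $\Sym(C_i)$ is the annihilator of $x_j$, for each
$j$.
\end{enumerate}
\end{conj}

Weyman \cite{w1} proved both statements in characteristic zero, where
Bott's theorem and Kempf's theory of collapsing \cite{ke} are available.
In positive characteristic, L\H{o}rincz \cite{lo} shows that collapsings
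of completely reducible bundles are strongly $F$-regular under a good
filtration hypothesis. Some hypothesis is necessary: Weyman
\cite[\S 7.3]{w2} observed that the variety of degenerate trivectors in
six variables is not normal in characteristic two. Our first result
determines exactly when part (1) of the conjecture holds. The case
$(p,i,d)=(2,3,6)$ is essentially Weyman's example.

\begin{thm}\label{thm:first}
Suppose $\kk$ has characteristic $p>0$. Then $R(C_i)$ is Cohen-Macaulay if
and only if one of the following holds:
\begin{enumerate}
\item $i\le 2p-2$;
\item $i\ge d-2$;
\item $(p,i,d)$ is $(2,4,7)$, $(2,5,8)$ or $(3,7,10)$.
\end{enumerate}
In these cases $R(C_i)$ is normal. It is not normal if $i=2p-1\le d-3$.
\end{thm}

So the conjecture fails in every positive characteristic, while for fixed
$i$ it holds under a bound on $p$ which is independent of the number of
variables. The algebras that are Cohen-Macaulay in all characteristics are
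those with $i\le2$, those with $i\ge d-2$, and the one with $(i,d)=(4,7)$.
The second part of the conjecture breaks down one step earlier than the
first.

\begin{thm}\label{thm:second}
Suppose $\kk$ has characteristic $p>0$.
\begin{enumerate}
\item If $i\le 2p-3$ or $i\ge d-2$, then $\mm$ annihilates the torsion of
$\Sym(C_i)$, so part $(2)$ of Conjecture~\ref{conj:htz} holds.
\item If $i=2p-2\le d-3$, then no $x_j$ annihilates the torsion of
$\Sym(C_i)$.
\end{enumerate}
\end{thm}

The sheaf of $C_i$ on $\PP=\Proj(S)$ is $E=\Omega^{i-1}(i)$. This bundle
is $0$-regular in the sense of Castelnuovo and Mumford, and so are its
tensor powers. In characteristic $p$, the symmetric powers need not be
summands of the tensor powers, and the main issue is to control their
cohomology.

\begin{thm}\label{thm:third}
Suppose $\kk$ has characteristic $p>0$, and that $i\le2p-2$ or
$i\ge d-2$. Then for all $t\ge0$ the bundle $\Sym^tE$ is $0$-regular, and
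\[
(\Sym^tC_i)_a\longrightarrow H^0(\PP,(\Sym^tE)(a))
\]
is surjective for all $a\ge0$.
\end{thm}

Our main tool is the divided power algebra on the linear resolution of
$C_i$. Bounding regularity by a linear complex which is not exact is an
idea of Gruson, Lazarsfeld and Peskine \cite{glp}. Here the homology has
full support, but Cartier's theorem identifies it, and the construction of
Dold and Puppe \cite{dp} bounds its cohomology.

In \S 2 we translate the Cohen-Macaulay property into a vanishing
statement, and in \S 3 we prove Theorem~\ref{thm:third}. The
counterexamples are constructed in \S 4, from the case $d-i=3$. This
leaves three pairs $(p,i)$, which we treat in \S 5.

\section{A vanishing criterion}\label{sec:criterion}

From now on $\kk$ has characteristic $p>0$, and $q=d-i$. If $i$ is $1$,
$d-1$ or $d$, then $\Sym(C_i)$ is respectively the generic $2\times d$
determinantal ring, a quadric hypersurface of rank $2d$, or a polynomial
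ring. These are normal Cohen-Macaulay domains, so in proving
Theorems~\ref{thm:first} and~\ref{thm:second} we may assume
$2\le i\le d-2$.

The module $C_i$ is locally free away from $\mm$, so the torsion of
$\Sym^tC_i$ is $H^0_\mm(\Sym^tC_i)$. We collect the higher local
cohomology in nonnegative degrees.

\begin{defn}
$\displaystyle \HH(i,d)=\bigoplus_{j\ge1}\ \bigoplus_{t,a\ge0}
H^j_\mm(\Sym^tC_i)_a$.
\end{defn}

Following \cite{ke} and \cite{w1}, let
$W=\Spec_\PP\Sym(\OO(1)\oplus E)$. The Koszul presentations of $\OO(1)$
and $E$ show that, as a scheme,
\[
W=\{(\ell,x,y)\in\PP\times V^*\times{\textstyle\bigwedge^i}V^*\mid
\ell\wedge x=0,\ \ell\wedge y=0\}.
\]
It is a smooth variety of dimension $d+\binom{d-1}{q}$, and
\[
H^l(W,\OO_W)=\bigoplus_{t,a\ge0}H^l(\PP,(\Sym^tE)(a)).
\]
The image of $S[y_I]$ in $H^0(W,\OO_W)$ is $R=R(C_i)$. So forgetting
$\ell$ gives a proper surjection $\pi:W\to\Spec R$. If $B$ is the mapping
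cone of $R\to{\bf R}\Gamma(W,\OO_W)$, then $B$ has no cohomology in
negative degrees, and
\begin{equation}\label{eq:cone}
H^l(B)=\bigoplus_{t,a\ge0}H^{l+1}_\mm(\Sym^tC_i)_a\qquad(l\ge0).
\end{equation}

The equations of $W$ are linear in $\ell$, so the scheme theoretic fibers
of $\pi$ are linear spaces. Over the open set where the fiber is a point,
$\pi$ is a surjective closed immersion into a reduced scheme, hence an
isomorphism. This set contains all points with $x\ne0$. It follows that
$H^0(W,\OO_W)$ is the normalization of $R$, and that $R$ is normal iff
$H^0(B)=0$.

\begin{prop}\label{prop:criterion}
Let $2\le i\le d-2$.
\begin{enumerate}
\item Suppose $\HH(i,d)=0$, and that either $3\le i\le d-3$ or every
$\Sym^tE$ is $0$-regular. Then $R$ is normal and Cohen-Macaulay.
\item If $3\le i\le d-3$ and $R$ is Cohen-Macaulay, then $\HH(i,d)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $(1)$, we have ${\bf R}\Gamma(W,\OO_W)=R$ by \eqref{eq:cone}. Thus $R$
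is normal, and by Grothendieck duality its dualizing complex is a shift of
${\bf R}\Gamma(W,\omega_W)$. Since $c_1(E)=\binom{d-2}{i-1}$, the sheaf
$\omega_W$ is the pullback of $\OO(\kappa)$, where
$\kappa=\binom{d-2}{i-1}-d+1$. Therefore
\[
H^l(W,\omega_W)=\bigoplus_{t\ge0,\ a\ge\kappa}H^l(\PP,(\Sym^tE)(a)).
\]
Now $\kappa\ge0$ if $3\le i\le d-3$, and $\kappa=-1$ if $i$ is $2$ or
$d-2$. Under either hypothesis these groups vanish for $l\ge1$, so $R$ is
Cohen-Macaulay.

For $(2)$, we first show that if the fiber of $\pi$ over a prime $\pp$ has
dimension $r-1\ge1$, then the height $c$ of $\pp$ satisfies
\begin{equation}\label{eq:small}
c\ge2r-1.
\end{equation}
A point with such a fiber has $x=0$. If also $y=0$, then $r=d$ and
$c=d+\binom{d-1}{q}\ge2d-1$. Otherwise $r\le i$ and $y$ is divisible by
$r$ independent linear forms. Such $y$ form a set of dimension at most
$r(d-r)+\binom{d-r}{q}$, so \eqref{eq:small} follows from
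\[
\binom{d-1}{q}-\binom{d-r}{q}=\sum_{u=2}^{r}\binom{d-u}{q-1}
\ \ge\ (r-1)(d-r+1).
\]
To check this inequality, note that $q\ge3$, so a term with $u<i$ is at
least $\binom{d-u}{2}\ge d-u+2\ge d-r+2$. There is such a term, as $2<i$.
The only other possible term has $u=r=i$, and it equals $d-r$.

Suppose $\HH(i,d)\ne0$. Let $\pp$ be a minimal prime in the support of the
finitely generated module $H^*(B)$, and define $r$ and $c$ as above. Then
$r\ge2$. The cohomology of $B_\pp$ has finite length and lies in degrees
$0\le l\le r-1$. Writing $\Pi$ for the closed fiber of
$W_\pp=W\times_R R_\pp$, we obtain exact sequences
\[
H^l_{\Pi}(W_\pp,\OO)\longrightarrow H^l(B_\pp)\longrightarrow
H^{l+1}_\pp(R_\pp).
\]
The scheme $W_\pp$ is regular and $\Pi$ has codimension $c-r+1\ge r$, so
the left term vanishes for $l\le r-1$. The right term vanishes because $R$
is Cohen-Macaulay and $l+1\le r<c$. Hence $B_\pp$ is exact, a
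contradiction.
\end{proof}

The next lemma shows that an obstruction persists when variables are
added.

\begin{lem}\label{lem:variable}
Let $i\le d-1$, and let $S'$, $\mm'$ and $C_i'$ be defined using only
$x_1,\ldots,x_{d-1}$. Then $\Sym^tC_i'$ is an $S'$-summand of $\Sym^tC_i$,
and for $a\ge0$ the space $H^j_{\mm'}(\Sym^tC_i')_a$ is a summand of
$H^j_\mm(\Sym^tC_i)_a$. In particular, $\HH(i,d-1)\ne0$ implies
$\HH(i,d)\ne0$.
\end{lem}

\begin{proof}
Give $M=\Sym^tC_i$ a second grading, by the number of occurrences of the
index $d$, and let $(-)^0$ denote the part of degree zero for this
grading. Then $M^0=\Sym^tC_i'$. The localization $(C_i)_{x_d}$ is free on
the $y_I$ with $d\in I$. So $(M_{x_d})^0$ is a free $S'$-module, on the
products of $x_d^{-t}$ with the monomials of degree $t$ in these $y_I$.
These generators have degree $-t$, and therefore
$H^*_{\mm'}((M_{x_d})^0)$ vanishes in degrees $a\ge0$. The exact triangle
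\[
{\bf R}\Gamma_\mm(M)\longrightarrow{\bf R}\Gamma_{\mm'}(M)\longrightarrow
{\bf R}\Gamma_{\mm'}(M_{x_d})
\]
now gives $H^j_\mm(M)^0_a=H^j_{\mm'}(M^0)_a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:third}}\label{sec:vanishing}

For $-i\le j\le q$, let $L_j=\bigwedge^{i+j}V\otimes S(-j)$. We use the
same symbol for the associated sheaf. The Koszul complex $L_\bullet$ is
exact on $\PP$, with cycles
\[
Z_j=\ker(L_j\to L_{j-1})=\Omega^{i+j}(i).
\]
Thus $Z_{-1}=E$, $Z_{q-1}=\OO(-q)$, and $Z_j=0$ for $j\ge q$. We write
$D^n$ for the $n^{th}$ divided power functor, $\gamma_n(v)$ for the
$n^{th}$ divided power of an element, and $F$ for the absolute Frobenius
of $\PP$. The cohomology of a complex of sheaves means its
hypercohomology.

\subsection{The divided power algebra}
For a complex $Q$ of vector bundles in homological degrees $\ge0$, put
\[
T(Q)=\Sym(Q_0)\otimes{\textstyle\bigwedge}(Q_1)\otimes D(Q_2)\otimes
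{\textstyle\bigwedge}(Q_3)\otimes D(Q_4)\otimes\cdots
\]
As in \cite{ta}, the differential of $Q$ extends to a derivation
$\partial$ with $\partial\gamma_n(v)=\gamma_{n-1}(v)\partial v$. We give
the elements of $Q$ \emph{weight} one, and write $T_t(Q)$ for the
subcomplex of weight $t$. There is a natural isomorphism
$T(Q\oplus Q')=T(Q)\otimes T(Q')$. More generally, a filtration of $Q$ by
complexes of subbundles induces a filtration of $T(Q)$, whose associated
graded complex is $T(\mathrm{gr}\,Q)$.

Let $Y_j$ be the complex $Z_j\stackrel{=}{\to}Z_j$, in degrees $j+1$ and
$j$.

\begin{lem}\label{lem:cartier}
Let $u>0$. The complex $T_u(Y_j)$ is exact unless $j=2h\ge2$ and $u=pc$.
In that case its homology is
\[
F^*\big(D^{c-b}Z_{2h}\otimes{\textstyle\bigwedge^b}Z_{2h}\big)
\quad\mbox{in degree }2hpc+b,\qquad 0\le b\le c.
\]
\end{lem}

\begin{proof}
The complex $T_u(Y_0)$ is a strand of the Koszul complex of $\Sym(Z_0)$.
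For odd $j$, $T_u(Y_j)$ is dual to a strand of the Koszul complex of
$\Sym(Z_j^*)$. Both are exact. For $j=2h\ge2$, put $G=Z_j^*$. Then
$T_u(Y_j)$ is dual to the strand
$\Sym^{u-\bullet}G\otimes\bigwedge^\bullet G$ of the relative de Rham
complex of $\Sym(G)$. By Cartier's theorem \cite[Theorem 7.2]{ka}, this
strand is exact if $p\nmid u$, and for $u=pc$ its $b^{th}$ cohomology is
$F^*(\Sym^{c-b}G\otimes\bigwedge^bG)$.
\end{proof}

Now let $Q$ be the resolution $L_q\to\cdots\to L_0$ of $E$. Write
$T_t=T_t(Q)$, and define $N_t$ by
\begin{equation}\label{eq:N}
0\longrightarrow N_t\longrightarrow T_t\longrightarrow\Sym^tE
\longrightarrow0.
\end{equation}
The kernel $Q'$ of $Q\to E$ is filtered by its canonical truncations, with
quotients $Y_0,Y_1,\ldots$. So $N_t$ has a decreasing filtration with
quotients
\begin{equation}\label{eq:filtration}
\Sym^{t-u}E\otimes T_u(Q'),\qquad u=1,\ldots,t,
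\end{equation}
and $T_u(Q')$ is in turn filtered by the complexes
$\bigotimes_jT_{u_j}(Y_j)$ with $\sum u_j=u$.

\begin{lem}\label{lem:compare}
Let $t\ge0$.
\begin{enumerate}
\item For $l\ge1$ and $a\ge-l$, $H^l((\Sym^tE)(a))$ embeds in
$H^{l+1}(N_t(a))$.
\item For $j\ge1$ and $a\ge0$, $H^j_\mm(\Sym^tC_i)_a\simeq H^j(N_t(a))$.
\item For $a\ge1$, $H^0_\mm(\Sym^tC_i)_a$ is a quotient of $H^0(N_t(a))$.
\end{enumerate}
\end{lem}

\begin{proof}
The term of $T_t$ in homological degree $n$ is a sum of copies of
$\OO(-n)$. The spectral sequence for $H^*(T_t(a))$ has two rows. The row
of global sections lies in total degrees $\le0$, and its cohomology in
degree zero is $(\Sym^tC_i)_a$. The group $H^{d-1}(\OO(a-n))$ vanishes
unless $n\ge a+d$, so the other row lies in total degrees $\le-a-1$. Hence
$H^l(T_t(a))=0$ for $l\ge1$ and $a\ge-l$. Moreover
$(\Sym^tC_i)_a\to H^0(T_t(a))$ is surjective for $a\ge0$ and bijective for
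$a\ge1$. All three claims follow from the long exact sequence of
\eqref{eq:N}.
\end{proof}

\subsection{Cohomology of the Frobenius terms}
To bound the cohomology of the bundles in Lemma~\ref{lem:cartier}, we
resolve them to the right.

\begin{lem}\label{lem:dp}
The bundle $F^*(D^{c-b}Z_{2h}\otimes\bigwedge^bZ_{2h})$ has a right
resolution
\[
G^0\longrightarrow G^1\longrightarrow\cdots\longrightarrow G^{c(i+2h)}
\longrightarrow0
\]
in which $G^r$ is a sum of line bundles $\OO(e)$ with $e\ge p(r-2hc)$.
\end{lem}

\begin{proof}
The Koszul complex gives a right resolution $L_{2h}\to\cdots\to L_{-i}$ of
$Z_{2h}$, of length $i+2h$. Under the Dold--Kan correspondence it becomes
a cosimplicial bundle with terms
\[
U^r=\bigoplus_{A\subseteq\{1,\ldots,r\}}L_{2h-|A|}.
\]
Here the $n^{th}$ codegeneracy $U^r\to U^{r-1}$, $1\le n\le r$, kills the
summands with $n\in A$ and identifies the others with the summands of
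$U^{r-1}$. Apply $\Phi=D^{c-b}\otimes\bigwedge^b$ termwise. Locally on
$\PP$, the map from the constant object $Z_{2h}$ to $U^\bullet$ is a
homotopy equivalence, and any functor applied termwise preserves
homotopies \cite{dp}. So the normalized complex of $\Phi(U^\bullet)$
resolves $\Phi(Z_{2h})$.

Since $U^r$ is a sum of line bundles, so is $\Phi(U^r)$, with one summand
for each monomial. A monomial has $c$ factors, belonging to sets
$A_1,\ldots,A_c$ of size at most $i+2h$, and its summand is $\OO(e)$ with
$e=\sum|A_l|-2hc$. The normalized term is the intersection of the kernels
of the codegeneracies, so it consists of the monomials with
$A_1\cup\cdots\cup A_c=\{1,\ldots,r\}$. For these,
$r\le\sum|A_l|\le c(i+2h)$. Pulling back by $F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third} and Theorem~\ref{thm:second}(1)]
If $i\ge d-2$, then $Z_{2h}=0$ for all $h\ge1$. So $N_t$ is exact, and
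both statements follow from Lemma~\ref{lem:compare}.

Suppose $i\le2p-2$. We induct on $t$, the case $t=0$ being clear. By
\eqref{eq:filtration} and Lemmas~\ref{lem:cartier} and~\ref{lem:dp}, $N_t$
is an iterated extension, in the derived category, of objects
\[
(\Sym^sE)(e)[n-r],\qquad s<t.
\]
For each of these there are integers $c_1,c_2,\ldots\ge0$, not all zero,
such that
\[
n\ge\sum_h2hpc_h,\qquad 0\le r\le\sum_hc_h(i+2h),\qquad
e\ge pr-\sum_h2hpc_h.
\]
Setting $m=n-r$, we find that
\begin{equation}\label{eq:bounds}
m\ge\sum_hc_h\big(2h(p-1)-i\big)\ge0\qquad\mbox{and}\qquad
e+m\ge(p-1)r\ge0.
\end{equation}
By induction $\Sym^sE$ is $0$-regular, so $H^{j+m}((\Sym^sE)(e+a))=0$
whenever $j+m\ge1$ and $a\ge-j$. Hence $H^j(N_t(a))=0$ for $j\ge1$ and
$a\ge-j$. By Lemma~\ref{lem:compare}, $\Sym^tE$ is $0$-regular and
$H^1_\mm(\Sym^tC_i)_a=0$ for $a\ge0$. This proves
Theorem~\ref{thm:third}.

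If $i\le2p-3$, then \eqref{eq:bounds} gives $m\ge1$, so in addition
$H^0(N_t(a))=0$ for $a\ge0$. By Lemma~\ref{lem:compare}(3), the torsion
submodule of $\Sym^tC_i$ is concentrated in degree zero. It is therefore
annihilated by $\mm$.
\end{proof}

Theorem~\ref{thm:third} gives $\HH(i,d)=0$. So by
Proposition~\ref{prop:criterion}, $R(C_i)$ is normal and Cohen-Macaulay in
cases (1) and (2) of Theorem~\ref{thm:first}.

\section{Counterexamples from trivectors}\label{sec:trivectors}

Throughout this section $d=i+3$, and the $L_j$ are graded free
$S$-modules. We identify $L_j$ with $\bigwedge^{3-j}V^*\otimes S(-j)$. Up
to sign, the differential is then exterior multiplication by
$z=\sum x_av_a\in L_2$, where $\{v_a\}$ is the basis dual to $\{x_a\}$.
The kernel of $L_2\to L_1$ is generated by $z$, which allows us to kill
the homology found in \S 3 explicitly.

Let $\Gamma$ be the divided power algebra over $\kk$ on a variable $z$. It
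is the tensor product of the algebras $\kk[z_r]/(z_r^p)$ for $r\ge0$,
where $z_r=\gamma_{p^r}(z)$. So $\kk$ has a free resolution
$\Gamma\langle e_r,f_r\rangle$, obtained by adjoining exterior variables
$e_r$ and divided power variables $f_r$ with
\[
\partial e_r=z_r,\qquad\partial f_r=z_r^{p-1}e_r.
\]
This is the construction of Cartan \cite{ca} and Tate \cite{ta}. Put
\[
T'=T(L_2\to L_1\to L_0),\qquad
A=T'\otimes_\Gamma\Gamma\langle e_r,f_r\rangle=T'\langle e_r,f_r\rangle.
\]
The algebra $A$ has three gradings:
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & basis of $L_j$ & $e_r$ & $f_r$\\
\hline
homological degree & $j$ & $2p^r+1$ & $2p^{r+1}+2$\\
internal degree & $j$ & $3p^r$ & $3p^{r+1}$\\
weight & $1$ & $p^r$ & $p^{r+1}$\\
\hline
\end{tabular}
\end{center}
\smallskip
Its part $A_t$ of weight $t$ is a bounded complex of finitely generated
free $S$-modules, with $H_0(A_t)=\Sym^tC_i$ and
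$\partial A_t\subseteq\mm A_t$.

\begin{lem}\label{lem:duality}
For $c\le d$, the module $H^c(\Hom_S(A_t,S(-d)))$ is the graded dual of
$H^{d-c}_\mm(\Sym^tC_i)$.
\end{lem}

\begin{proof}
After localizing at a prime other than $\mm$, the complex
$L_2\to L_1\to L_0$ is the direct sum of $C_i$, the complexes $Y_0$ and
$Y_1$, and a free module on $z$. So locally
\[
A=\Sym(C_i)\otimes T(Y_0)\otimes T(Y_1)\otimes_\kk
\Gamma\langle e_r,f_r\rangle,
\]
which resolves $\Sym(C_i)$. Thus $H_n(A_t)$ has finite length for $n\ge1$.
A module of finite length has $\Ext^l_S(-,S)=0$ for $l<d$, so
$H^c(\Hom_S(A_t,S))=\Ext^c_S(\Sym^tC_i,S)$ for $c\le d$. Now apply local
duality.
\end{proof}

\begin{defn}
A pair $(c,w)$ \emph{occurs} if, for some $t$, there is a homogeneous
cocycle in $\Hom_S(A_t,S)$ which takes the value $1$ on an element of
homological degree $c$ and internal degree $w$.
\end{defn}

Since $\partial A\subseteq\mm A$, such a cocycle is not a coboundary. By
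Lemma~\ref{lem:duality}, if $(c,w)$ occurs and $c\le d$, then
$H^{d-c}_\mm(\Sym^tC_i)_{w-d}\ne0$. In particular,
\begin{equation}\label{eq:window}
(c,w)\mbox{ occurs and }c+1\le d\le w\quad\Longrightarrow\quad
\HH(d-3,d)\ne0.
\end{equation}

\begin{lem}\label{lem:cocycles}
Let $\mu$ be a monomial in the $e_r$ and the divided powers of the $f_r$,
of homological degree $c$ and internal degree $w$. Then $(c,w)$ occurs. If
$p$ is odd and $\mu$ does not involve $e_0$, then
$(c+\sigma,w+\sigma)$ also occurs, for $\sigma=3,5,\ldots,2p-1$ and for
$\sigma=6$.
\end{lem}

\begin{proof}
As an $S$-module, $A$ is the direct sum of the modules
\[
\big(\Sym^{s_0}L_0\otimes{\textstyle\bigwedge^{s_1}}L_1\otimes
D^{s_2}L_2\big)\,\nu,
\]
where $\nu$ runs through the monomials. We use functionals supported on a
single summand. No boundary has a component in $S\mu$, so the coefficient
of $\mu$ is a cocycle. This proves the first claim.

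For the others, consider the component in $T'e_0\mu$ of a boundary
$\partial(\xi\nu)=(\partial\xi)\nu\pm\xi\,\partial\nu$, with $\xi\in T'$.
Differentiating the factor $e_0$ of $\nu$ leaves a monomial without $e_0$.
Differentiating any other factor produces a coefficient in $D^sL_2$ with
$s\ge p-1$. So a summand of $T'e_0\mu$ with $s_2\le p-2$ receives only
terms $(\partial\xi)e_0\mu$.

Since $\partial T'$ lies in the ideal generated by $L_0$ and $L_1$, every
functional on $(D^sL_2)e_0\mu$ with $0\le s\le p-2$ is a cocycle. This
gives $\sigma=3+2s$. The only boundaries with a component in
$(L_1\otimes L_2)e_0\mu$ come from $(D^2L_2)e_0\mu$. We have
$\partial\gamma_2(v)=\pm(z\wedge v)\otimes v$, which is killed by the
exterior product $L_1\otimes L_2\to\bigwedge^3V^*\otimes S$. So a
coordinate of this product is a cocycle, and this gives $\sigma=6$.
\end{proof}

\begin{exm}\label{exm:first}
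The simplest choice is $\mu=e_1$, for which $(c,w)=(2p+1,3p)$. Let
$\phi$ be the coefficient of $e_1$.

If $d=2p+2$, then $H^1_\mm(\Sym^pC_i)_{p-2}\ne0$. By
Lemma~\ref{lem:variable} and \eqref{eq:cone}, $R(C_{2p-1})$ fails to be
normal for every $d\ge2p+2$.

If $d=2p+1$, then $\phi$ represents a class in the dual of the torsion
module $H^0_\mm(\Sym^pC_i)$. Since $\partial e_1=\gamma_p(z)\in\mm^pA$,
the value of a coboundary on $e_1$ lies in $\mm^p$. So $x_1\phi$ is not a
coboundary, and $x_1$ does not annihilate the torsion of
$\Sym^pC_{2p-2}$. By Lemma~\ref{lem:variable} this remains true for all
$d\ge2p+1$, and by symmetry it is true for each $x_j$. This proves
Theorem~\ref{thm:second}(2). For $p=2$ we recover the failure seen in
Example~\ref{exm:petersen}.
\end{exm}

\begin{prop}\label{prop:trivectors}
If $d\ge2p+2$, then $\HH(d-3,d)\ne0$, except possibly when $(p,d)$ is
$(2,7)$, $(2,8)$ or $(3,10)$.
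\end{prop}

\begin{proof}
Suppose $p$ is odd. For $n\ge1$, the monomial $\mu=e_1\gamma_{n-1}(f_0)$
has $c=2n(p+1)-1$ and $w=3np$. By \eqref{eq:window} and
Lemma~\ref{lem:cocycles}, the conclusion holds whenever
\[
2n(p+1)+\sigma\le d\le3np+\sigma,\qquad
\sigma\in\{0,6\}\cup\{3,5,\ldots,2p-1\}.
\]
Each of these intervals contains $n(p-2)+1$ integers. If $n(p-2)\ge2$,
they cover all $d$ with $2n(p+1)\le d<2(n+1)(p+1)$. The only other case is
$p=3$ and $n=1$, where they cover $8,9,11,12,13,14,15$.

Suppose $p=2$. Write $t=2^{r_1}+\cdots+2^{r_b}$ in binary, with $b=b(t)$
terms, and take $\mu=e_{r_1}\cdots e_{r_b}$. The conclusion holds for
\[
2t+b(t)+1\le d\le3t.
\]
For $t=2,3,4$ this gives $d=6$, $d=9$ and $10\le d\le12$. For $t\ge4$ we
have $b(t+1)\le t-2$, so there is no gap between the intervals for $t$ and
$t+1$.
\end{proof}

\section{Examples with $p=2$ and $p=3$}\label{sec:small}

It remains to consider $(p,i)=(2,4)$, $(2,5)$ and $(3,7)$. We show that in
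each case $\HH(i,i+3)=0$, while $\HH(i,i+4)\ne0$. In this range $d$ is
small enough that only the first Frobenius term of $N_t$ matters.

\begin{lem}\label{lem:one}
Suppose $q\in\{3,4\}$ and $d\le4p+1$. Then $\HH(i,d)=0$ iff
\[
H^j(\Sym^sE\otimes F^*Z_2\otimes\OO(a))=0
\qquad\mbox{for all }j>2p\mbox{ and }s,a\ge0.
\]
\end{lem}

\begin{proof}
Since $Z_j=0$ for $j\ge4$, Lemma~\ref{lem:cartier} shows that $T_u(Q')$ is
quasi-isomorphic to $T_u(Y_2)$. In particular $N_t$ is exact for $t<p$.
For $t=s+p$, let $N'\subseteq N_t$ be the step of the filtration
\eqref{eq:filtration} made up of the quotients with $u>p$. Its homology
lies in degrees $\ge4p\ge\dim\PP$. So for $j\ge1$ we have $H^j(N'(a))=0$,
and $H^j(N_t(a))=H^j((N_t/N')(a))$.

The homology of $(N_t/N')(a)$ consists of two copies of
$G=\Sym^sE\otimes F^*Z_2\otimes\OO(a)$, in degrees $2p$ and $2p+1$. For
$j\ge1$ this gives exact sequences
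\[
H^{j+2p+1}(G)\longrightarrow H^j(N_t(a))\longrightarrow H^{j+2p}(G)
\longrightarrow H^{j+2p+2}(G).
\]
If $G$ has no cohomology above degree $2p$, then $H^j(N_t(a))=0$ for all
$j\ge1$. The converse follows by descending induction on the cohomological
degree. We conclude by Lemma~\ref{lem:compare}(2).
\end{proof}

By Serre duality, we need the low cohomology of
$(\Sym^sE)^*=D^s(\Omega^q(q))$.

\begin{lem}\label{lem:low}
Suppose $q\in\{3,4\}$ and $d\ge7$. Let $n\le2$, $w\ge1$ and $s\ge0$.
\begin{enumerate}
\item $H^n((D^sE^*)(-w))=0$ unless $(n,w)=(2,1)$.
\item If $q=3$ and $p$ is odd, then $H^2((D^sE^*)(-1))=0$.
\item If $q=4$, then $H^2((D^2E^*)(-1))\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=\bigwedge^qV$ and $K=\Omega^{q-1}(q)$. The sequence
$0\to E^*\to U\otimes\OO\to K\to0$ yields a resolution
\[
0\to D^sE^*\to D^sU\otimes\OO\to D^{s-1}U\otimes K\to
D^{s-2}U\otimes{\textstyle\bigwedge^2}K\to\cdots
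\]
For $w\ge1$, the sheaf $\OO(-w)$ has no cohomology in degrees $\le2$, and
$K(-w)$ has none in degrees $\le1$. So $H^n((D^sE^*)(-w))$ vanishes for
$n\le1$, and for $n=2$ it is a subspace of
$D^{s-2}U\otimes H^0((\bigwedge^2K)(-w))$, with equality if $s=2$.

Now $\bigwedge^2K\subseteq K\otimes K$ and
$K(-1)\subseteq\bigwedge^{q-1}V\otimes\OO$. Since $H^0(K(-1))=0$, the
bundle $(\bigwedge^2K)(-w)$ has no sections for $w\ge2$. This proves (1).

For $w=1$, note that $(K\otimes K)(-1)$ is the intersection of
$K\otimes\bigwedge^{q-1}V$ and $\bigwedge^{q-1}V\otimes K$ inside
$\bigwedge^{q-1}V\otimes\OO(1)\otimes\bigwedge^{q-1}V$, and that
$H^0(K)=\bigwedge^qV$. So its sections are the tensors in
$V^{\otimes(2q-1)}$ which are alternating in the first $q$ factors and in
the last $q$ factors. In characteristic different from two, this space is
$\bigwedge^{2q-1}V$, and exchanging the two copies of $K$ acts on it by
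$(-1)^{q-1}$. Hence $H^0((\bigwedge^2K)(-1))$ is zero for $q=3$ and nonzero
for $q=4$. The bundle is defined over $\mathbb Z$, so by semicontinuity
the nonvanishing for $q=4$ holds in characteristic two as well.
\end{proof}

\begin{prop}\label{prop:sporadic}
If $(p,i)$ is $(2,4)$, $(2,5)$ or $(3,7)$, then $\HH(i,i+3)=0$ and
$\HH(i,i+4)\ne0$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:one} applies in all six cases. If $q=3$, then
$F^*Z_2=\OO(-3p)$, and the groups in that lemma are dual to the
$H^n((D^sE^*)(-w))$ with
\[
n\le d-2p-2\qquad\mbox{and}\qquad w\ge d-3p.
\]
For $(p,d)=(2,7)$ these conditions read $n\le1$, $w\ge1$. For $(2,8)$ they
read $n\le2$, $w\ge2$, and for $(3,10)$ they read $n\le2$, $w\ge1$. In
each case the groups vanish by Lemma~\ref{lem:low}.

If $q=4$, there is an exact sequence
\[
0\longrightarrow\OO(-4p)\xrightarrow{(x_1^p,\ldots,x_d^p)}\OO(-3p)^d
\longrightarrow F^*Z_2\longrightarrow0.
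\]
It shows that $H^{d-2}(F^*Z_2)$ is dual to
$(S/(x_1^p,\ldots,x_d^p))_{4p-d}$. For $(p,d)=(2,8)$ and $(3,11)$ this is
nonzero, and $d-2>2p$. For $(p,d)=(2,9)$ we tensor the sequence with
$\Sym^2E$, and obtain
\[
H^5(\Sym^2E\otimes F^*Z_2)\longrightarrow H^6((\Sym^2E)(-8))
\longrightarrow H^6((\Sym^2E)(-6))^9.
\]
The middle term is dual to $H^2((D^2E^*)(-1))$, which is nonzero, and the
right term vanishes because $H^2((D^2E^*)(-3))=0$. So the left term is
nonzero, and $5>2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Cases (1) and (2) were treated in \S 3. In case (3), $R(C_i)$ is normal
and Cohen-Macaulay by Propositions~\ref{prop:sporadic}
and~\ref{prop:criterion}(1). In every other case $2p-1\le i\le d-3$. If
$(p,i)$ is not one of the three pairs in Proposition~\ref{prop:sporadic},
then $\HH(i,i+3)\ne0$ by Proposition~\ref{prop:trivectors}. If it is one
of them, then $d\ge i+4$ and $\HH(i,i+4)\ne0$. Either way
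Lemma~\ref{lem:variable} gives $\HH(i,d)\ne0$, and $R(C_i)$ is not
Cohen-Macaulay by Proposition~\ref{prop:criterion}(2). The last assertion
of the theorem was proved in Example~\ref{exm:first}.
\end{proof}

Theorem~\ref{thm:first} shows that a Cohen-Macaulay $R(C_i)$ is normal. We
have not determined whether the converse holds, and
Theorem~\ref{thm:second} locates only the first value of $i$ at which the
torsion statement fails.

\begin{que}
Is $R(C_i)$ Cohen-Macaulay whenever it is normal? For which $i$ with
$2p-1\le i\le d-3$ does $\mm$ annihilate the torsion of $\Sym(C_i)$?
\end{que}

\end{document}
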